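\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Can the Adler function be checked at six loops,\\[1mm]
and in all of its colour structures?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf ABSTRACT}\end{center}
\noindent
The recent 6-loop QED $\beta$-function and the Crewther relation imply the
contribution
$(\frac{69059}{8192}-\frac{15}{4}\zeta_3+\frac{75}{8}\zeta_5)\,C_F^5(\alpha_s/\pi)^5$
to the Bjorken polarized sum rule. Tests of this kind reach only the conformal
part of the Adler function, because the generalized Crewther relation contains
an undetermined multiple of the $\beta$-function. We derive, to all orders, a
relation of Crewther type with no undetermined term. It expresses the
non-singlet and singlet Adler functions through the second moments of $F_2$ and
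$F_L$, the spin-2 anomalous dimensions and the correlator of two
energy-momentum tensors. Its conformal symmetry breaking terms are given by the
$\ep$-expansion of lower orders. Published results confirm it at order
$\alpha_s^2$ and, in the singlet channel, at order $\alpha_s^3$. It yields a
second test of the 6-loop result, a prediction for the 4-loop coefficient
functions, and the 4-loop central charge at the Banks--Zaks fixed point.

\section{Introduction}

The QED $\beta$-function has just become known at six loops \cite{Li}. Its
single-fermion-loop part supplies the $C_F^5\alpha_s^5$ term of the Adler
function
\begin{equation}\label{adler}
Q^2\int_0^\infty\frac{R(s)\,ds}{(s+Q^2)^2}
=d_R\Big[\sum_f e_f^2\;D^{NS}(a)+\Big(\sum_f e_f\Big)^2D^{SI}(a)\Big].
\end{equation}
Here $e_f$ are the charges of $n_f$ massless quarks, $d_R$ is the dimension of
their colour representation, and $a=\alpha_s(Q^2)/(4\pi)$ is the
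$\overline{\rm MS}$ coupling.

One order lower, Kataev \cite{Kataev} asked how the 5-loop result \cite{BCK08}
could be verified. He used the Crewther relation \cite{Crewther} to predict the
$C_F^4\alpha_s^4$ term of the Bjorken sum rule. The prediction was confirmed in
Ref.~\cite{BCK10}, where both series were computed for a general gauge group.
The singlet part followed \cite{BCKR}, and the 5-loop results were later
recomputed independently \cite{Herzog}. The sharpest known form of the test is
the generalized Crewther relation, discovered in Ref.~\cite{BK} and derived to
all orders in Refs.~\cite{allorders}. An expansion of its symmetry breaking
term in powers of the $\beta$-function was proposed in Ref.~\cite{KM}.

In this letter we first carry Kataev's argument to the next order. We then
derive a new relation, Eq.~(\ref{main}), in which the energy-momentum tensor
takes the place of the axial current.

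The derivation uses two known ideas. In a conformal theory, a Ward identity ties
three-point functions containing the energy-momentum tensor to two-point
functions \cite{OP}; deep-inelastic sum rules for this tensor in conformal
theories were studied in Refs.~\cite{CFTDIS}. Further, results for QCD with a
running coupling can be recovered from its critical point in non-integer
dimension \cite{BM}. To our knowledge, the resulting identity for the Adler
function and the predictions drawn from it have not appeared before.

\section{Formulation of the problems}

We set $T_F=1/2$ and write $\beta(a)=\mu^2da/d\mu^2=-\beta_0a^2-\beta_1a^3-\dots$,
with
\[
\beta_0=\tfrac{11}{3}C_A-\tfrac23n_f,\qquad
\beta_1=\tfrac{34}{3}C_A^2-\tfrac{10}{3}C_An_f-2C_Fn_f .
\]
For any other series $f$, the coefficient of $a^n$ is called $f_n$. The
\emph{quenched limit} means an abelian gauge group and $n_f\to0$. It selects
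the terms $C_F^na^n$.

With $A=\alpha/(4\pi)$, the single-fermion-loop part of the QED
$\beta$-function is \cite{BCK10,Li}
\begin{align}
\beta^{[1]}_{QED}={}&\tfrac43A^2+4A^3-2A^4-46A^5
+\Big(\tfrac{4157}{6}+128\zeta_3\Big)A^6\nonumber\\
&+\Big(-\tfrac{39239}{6}+5888\zeta_3-12800\zeta_5\Big)A^7 .\label{qed}
\end{align}
In the quenched limit the coupling does not run, so $D^{NS}$ equals
$3\beta^{[1]}_{QED}/(4A^2)$ at $A=C_Fa$:
\begin{align}
D^{NS}\big|_{\rm qu}={}&1+3A-\tfrac32A^2-\tfrac{69}{2}A^3
+\Big(\tfrac{4157}{8}+96\zeta_3\Big)A^4\nonumber\\
&+\Big(-\tfrac{39239}{8}+4416\zeta_3-9600\zeta_5\Big)A^5+\dots\label{Dqu}
\end{align}

The first problem is to test the last coefficient, in which $\zeta_5$ enters
this series for the first time. Ref.~\cite{Li} checks higher poles, the limit
of many flavours and the even zeta values. None of these fixes the three
numbers in that coefficient.

The second problem is present at every order. For the coefficient function
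$C_{Bjp}$ of the Bjorken sum rule, the generalized Crewther relation states that
\begin{equation}\label{CBK}
C_{Bjp}(a)\,D^{NS}(a)=1+\frac{\beta(a)}{a}\,K(a),
\end{equation}
where the coefficients of $K$ are polynomials in the colour factors and $n_f$.
They are read off from the very calculations that one wants to test. At order
$a^4$ this leaves six constraints on the twelve colour structures of $D^{NS}$
\cite{BCK10}. The singlet version leaves two constraints on the three
structures of $D^{SI}$ \cite{BCKR}. An error proportional to $\beta_0$ would go
unnoticed. We therefore look for a relation that has no free function.

\section{Proposed procedures of cross-checks}

\paragraph{The Bjorken sum rule.}
Its coefficient function is defined by
\[
\int_0^1\big[g_1^{lp}(x,Q^2)-g_1^{ln}(x,Q^2)\big]dx=\frac{g_A}{6}\,C_{Bjp}.
\]
In the quenched limit the right-hand side of Eq.~(\ref{CBK}) is 1. Let $d_n$
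and $c_n$ be the coefficients of $A^n$ in Eq.~(\ref{Dqu}) and in its inverse.
Then $c_1=-3$, $c_2=\frac{21}{2}$, $c_3=-\frac32$,
$c_4=-\frac{4823}{8}-96\zeta_3$, and
\[
c_5=-(d_5+c_1d_4+c_2d_3+c_3d_2+c_4d_1)
=\tfrac{69059}{8}-3840\zeta_3+9600\zeta_5 .
\]
In terms of $a_s=\alpha_s/\pi$,
\begin{align}
C_{Bjp}\big|_{\rm qu}={}&1-\frac34C_Fa_s+\frac{21}{32}C_F^2a_s^2
-\frac{3}{128}C_F^3a_s^3
-\Big(\frac{4823}{2048}+\frac38\zeta_3\Big)C_F^4a_s^4\nonumber\\
&+\Big(\frac{69059}{8192}-\frac{15}{4}\zeta_3+\frac{75}{8}\zeta_5\Big)C_F^5a_s^5
+\dots\label{bjp}
\end{align}
The first line is the result of Ref.~\cite{Kataev}. The new coefficient equals
$13.6435\ldots$, and its direct calculation would test Eq.~(\ref{qed}). It also
applies to the Gross--Llewellyn Smith sum rule, which differs only by diagrams
with closed quark loops.

\paragraph{A relation with no free function.}
Let $O_q$ and $O_g$ be the flavour-singlet quark and gluon operators of twist 2
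and spin 2. Their sum is the traceless energy-momentum tensor $T$, and
\begin{equation}
\mu^2\frac{dO_q}{d\mu^2}=-\mu^2\frac{dO_g}{d\mu^2}=-\gamma_qO_q+\gamma_gO_g,
\qquad \gamma_q=\tfrac83C_Fa\,h(a),\quad\gamma_g=\tfrac23n_fa\,g(a),
\end{equation}
with $h_0=g_0=1$. These operators contribute to the second moments of the
structure functions as
\begin{equation}
\int_0^1F_k\,dx\;\supset\;\frac1{n_f}\sum_{i=q,g}
\Big[\sum_fe_f^2\;C^{NS}_{k,i}+\Big(\sum_fe_f\Big)^2C^{SI}_{k,i}\Big]
\langle O_i\rangle,\qquad k=2,L,
\end{equation}
where $C^{NS}_{2,q}=1+O(a)$. The label $X=NS,SI$ refers only to the charge
factor, as in Eq.~(\ref{adler}). In particular, $C^{NS}_{k,q}$ includes the
pure-singlet diagrams with both currents on one quark loop.

We work in $d=4-2\ep$ dimensions at $\mu=Q$. Poles are minimally subtracted,
and \emph{positive powers of $\ep$ are kept}. Define
\begin{equation}\label{defs}
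\rho=\frac{4C_F}{n_f},\quad \kappa=\frac{d-3}{2(d-2)},\quad
C_i^X=C^X_{2,i}-\kappa\,C^X_{L,i},\quad
N^X=C^X_q\,g+\rho\,C_g^X\,h .
\end{equation}
Note that $\rho=2N_A/(n_fd_R)$, where $N_A$ is the number of gluons.

In $d$ dimensions, $D^X$ is obtained from $Q^2d\Pi/dQ^2$, where $\Pi$ is the
vacuum polarization, and is normalized so that $D^{NS}=1$ for free quarks.
Let $\Pi_T$ be the dimensionless coefficient of the transverse traceless
structure in $\langle TT\rangle$, called $C_0^{(T)}$ in Ref.~\cite{ZC}. We
define $\tau$ by
\begin{equation}
1+\rho\,\tau=\frac{d\Pi_T/dQ^2}{(d\Pi_T/dQ^2)_{\text{free quarks}}}\,.
\end{equation}
The term $\rho\tau$ contains the free gluons and all interactions.

\medskip\noindent
{\bf Main result.} {\it To all orders in $a$, for $X=NS$ and for $X=SI$,}
\begin{equation}\label{main}
\boxed{\;D^X=\Phi^X\equiv\frac{(1+\rho\,\tau)\,N^X}{g+\rho\,h}
\qquad\text{at}\qquad\ep=\frac{\beta(a)}{a}\;}
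\end{equation}
{\it Equivalently, if $f^{[j]}$ denotes the coefficient of $\ep^j$ in $f$, the
four-dimensional functions obey}
\begin{equation}\label{main4}
D^X=\Phi^X+\sum_{j\ge1}\Big(\frac{\beta(a)}{a}\Big)^j\big(\Phi^X-D^X\big)^{[j]} .
\end{equation}
At order $a^n$ the sum involves only orders below $n$. Hence
Eq.~(\ref{main4}) determines \emph{every} colour structure of $D^X_n$.

\paragraph{Derivation.}
We rely on the following result \cite{BMMS}. At $\ep=\beta(a)/a$, where the
$d$-dimensional $\beta$-function vanishes, correlators of gauge-invariant
operators at separated points are conformally covariant to all orders of
perturbation theory.

The electromagnetic current $J$ and the tensor $T$ are then primary operators of
dimensions $d-1$ and $d$. Work in Euclidean space. For a unit vector $n$ put
$I_{\mu\nu}=\delta_{\mu\nu}-2n_\mu n_\nu$,
$\theta_{\mu\nu}=n_\mu n_\nu-\delta_{\mu\nu}/d$ and
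$T_{nn}=n_\mu n_\nu T_{\mu\nu}$. The two-point functions are \cite{OP}
\begin{equation}\label{2pt}
\langle J_\mu(sn)J_\nu(0)\rangle=\frac{C_J\,I_{\mu\nu}}{s^{2d-2}},\qquad
\langle T_{\mu\nu}(0)\,T_{nn}(sn)\rangle=\frac{C_T\,\theta_{\mu\nu}}{s^{2d}} .
\end{equation}

\emph{Step 1: three points on a line.}
Dilatations, and translations and special conformal transformations along $n$,
preserve the line $\{sn\}$. On this line their Jacobian matrices are multiples
of the identity. Each component of a primary operator therefore transforms as a
one-dimensional primary. For $s_1<s_2<s_3$ and $s_{ij}=s_i-s_j$ this gives
\begin{equation}\label{3pt}
I_{\mu\nu}\langle J_\mu(s_1n)J_\nu(s_2n)T_{nn}(s_3n)\rangle
=\frac{\lambda}{s_{21}^{d-2}\,s_{31}^{d}\,s_{32}^{d}} .
\end{equation}
By rotational invariance $\lambda$ does not depend on $n$. We evaluate it in two
limits.

\emph{Step 2: the Ward identity.}
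Put $s_2=0$, $s_3=r$ and let $s_1\to-\infty$. In radial quantization
$|s_1|^{2d-2}I_{\mu\nu}J_\mu(s_1n)$ produces the conjugate state
$\langle J_\nu|$, whatever the direction $n$. Hence, summing over $\nu$,
\[
\langle J_\nu|T_{nn}(rn)|J_\nu\rangle=\lambda/r^d\quad\text{for all }n,
\qquad \langle J_\nu|J_\nu\rangle=d\,C_J .
\]
The dilatation generator $-r^d\int d\Omega_n\,T_{nn}(rn)$ has eigenvalue $d-1$
on these states. With $S_d$ the area of the unit sphere,
\begin{equation}\label{ward}
\lambda=-d(d-1)\,C_J/S_d .
\end{equation}

\emph{Step 3: the operator product expansion.}
Now let $s_3\to\infty$ and expand the product of the currents in primary
operators and their derivatives. Only the family of $T$ has a non-zero
correlator with $T$, and derivatives are suppressed by $1/s_3$. In momentum
space the term with $T$ has the standard deep-inelastic form \cite{LNRV},
$\eta\,(w_LE_{\mu\nu}-w_2H_{\mu\nu})$, where
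\begin{align*}
E_{\mu\nu}&=\Big(\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\Big)\frac{qTq}{q^4},\\
H_{\mu\nu}&=\frac{q^2T_{\mu\nu}-q_\mu(Tq)_\nu-q_\nu(Tq)_\mu
+\delta_{\mu\nu}\,qTq}{q^4}.
\end{align*}
Here $w_k$ is the coefficient of $\langle T\rangle$ in $\int_0^1F_k\,dx$, and the
normalization constant $\eta$ is the same in every theory. By scale invariance
the $w_k$ do not depend on $q$.

By Eq.~(\ref{2pt}), we must replace $T$ by $C_T\theta/s_3^{2d}$ and transform to
position space. The required Fourier transforms are
\begin{gather*}
\frac1{q^2}\to G=\frac{|x|^{2-d}}{(d-2)S_d},\qquad
\frac{q_\mu q_\nu}{q^4}\to\frac G2\Big[\delta_{\mu\nu}-(d-2)\frac{x_\mu x_\nu}{x^2}\Big],\\
\frac{q_\mu q_\nu\,q\theta q}{q^6}\to\frac18\,\partial_\mu\partial_\nu\big[(x\theta x)\,G\big].
\end{gather*}
The last two follow from the first by differentiating with respect to $q$. At
$x\parallel n$, with $T\to\theta$ and in units of $\frac{d-1}{d}G$, they give
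\begin{align*}
E_{\mu\mu}&=-\tfrac12(d-1)(d-2), & nEn&=-\tfrac18(d^2-3d+4), &
I_{\mu\nu}E_{\mu\nu}&=-\tfrac14d(d-3),\\
H_{\mu\mu}&=-\tfrac12(d-2)^2, & nHn&=\tfrac12(d-2), &
I_{\mu\nu}H_{\mu\nu}&=-\tfrac12d(d-2).
\end{align*}
Therefore $\lambda=\eta\,C_T(d-1)(w_2-\kappa w_L)/(2S_d)$. Comparison with
Eq.~(\ref{ward}) gives $\eta\,C_T(w_2-\kappa w_L)=-2d\,C_J$.

A free Dirac field of unit charge has $w_2=1$, $w_L=0$ and $C_T/C_J=d/2$
\cite{OP}. This fixes $\eta$, and so
\begin{equation}\label{cft}
w_2-\kappa\,w_L=\frac d2\,\frac{C_J}{C_T}.
\end{equation}
As a check, a free complex scalar has $w_2=w_L=1$ and
$C_J/C_T=(d-1)/[d(d-2)]$. It satisfies Eq.~(\ref{cft}) for every $d$.

\emph{Step 4: projection on $T$.}
At the critical point, $O_+=\gamma_qO_q-\gamma_gO_g$ has dimension
$d+2(\gamma_q+\gamma_g)\ne d$. It is primary, since no derivative of a lower
gauge-invariant operator has its quantum numbers. Hence
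$\langle O_+T\rangle=0$. Flavour non-singlet operators drop out by flavour
symmetry. The total derivatives omitted from the forward expansion belong to
other conformal families and also drop out. From
\[
O_q=\frac{\gamma_gT+O_+}{\gamma_q+\gamma_g},\qquad
O_g=\frac{\gamma_qT-O_+}{\gamma_q+\gamma_g},\qquad
\frac{\gamma_q}{\gamma_g}=\frac{\rho h}{g}
\]
we find that the left-hand side of Eq.~(\ref{cft}) is
\[
\frac{\sum_fe_f^2\;N^{NS}+(\sum_fe_f)^2N^{SI}}{n_f\,(g+\rho h)} .
\]
Up to constants, $\Pi$ and $\Pi_T$ equal $C_J(Q^2)^{-\ep}$ and $C_T(Q^2)^{-\ep}$
times functions of $d$ alone. These functions cancel in the ratios to free
quarks. The right-hand side of Eq.~(\ref{cft}) is thus
\[
\frac{\sum_fe_f^2\;D^{NS}+(\sum_fe_f)^2D^{SI}}{n_f\,(1+\rho\tau)} .
\]
The charges are arbitrary, so Eq.~(\ref{main}) follows. Expanding it in $\ep$
gives Eq.~(\ref{main4}). Each order is rational in $n_f$, so the identity
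extends to non-integer $n_f$. \hfill$\square$

\paragraph{Agreement with explicit calculations: singlet channel.}
In the ratio of the two cases of Eq.~(\ref{main}) the function $\tau$ cancels:
\begin{equation}\label{ratio}
D^{SI}N^{NS}=D^{NS}N^{SI}\qquad\text{at}\quad\ep=\beta(a)/a .
\end{equation}
Write $C_q^{SI}=u_3a^3+u_4a^4+\dots$ and $\rho\,C_g^{SI}=v_3a^3+v_4a^4+\dots$.
The lowest order of Eq.~(\ref{ratio}) is $D_3^{SI}=u_3+v_3$. For $SU(3)$, the
3-loop deep-inelastic results \cite{LNRV} give
\begin{align*}
u_3&=-24.09201335+\tfrac14(7.736698288)=-22.15783878,\\
v_3&=\tfrac{16}{3}\big[-0.9007972776+\tfrac14(0.388939664)\big]=-4.28566593,
\end{align*}
so that $u_3+v_3=-26.4435047$. The 4-loop Adler function \cite{GKL} gives
\[
D_3^{SI}=\frac{d^{abc}d^{abc}}{d_R}\Big(\frac{11}{3}-8\zeta_3\Big)
=\frac{40}{9}\Big(\frac{11}{3}-8\zeta_3\Big)=-26.4435047 .
\]

\paragraph{Agreement with explicit calculations: non-singlet channel.}
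We omit the label $NS$ and solve Eq.~(\ref{main}) for $\tau$. Put
$\tilde\tau=[(g+\rho h)D/N-1]/\rho$. In four dimensions the relation becomes
\begin{equation}\label{k}
\tilde\tau-\tau=(\beta_0a+\beta_1a^2+\dots)\,k(a),\qquad
k=\sum_{j\ge1}\Big(\frac{\beta}{a}\Big)^{j-1}(\tilde\tau-\tau)^{[j]} .
\end{equation}
We first compute $k_0$ and the $C_F$ part of $k_1$ from this definition. We then
compare with the four-dimensional results.

At $a=0$ one has $\tilde\tau=1$ for every $\ep$. To find $\tau_0$, consider pair
creation by $T_{ij}$ in the rest frame, with direction of flight $\hat p$. Up to
traces and a common factor, the amplitude is $\hat p_i\hat p_j$ for real scalars
and $(e\cdot e')\hat p_i\hat p_j+e_ie'_j+e'_ie_j$ for gluons with polarizations
$e,e'$. Squaring the traceless parts and summing over polarizations, one finds
that a gluon counts as $2d^2-3d-8$ scalars. A four-component Dirac field counts
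as $2(d-1)$ scalars \cite{OP}. Thus
\begin{equation}\label{k0}
\tau_0=\frac{2d^2-3d-8}{4(d-1)}=1-\frac32\ep+\dots,\qquad k_0=\frac32 .
\end{equation}

At the next order $\tilde\tau_1=h_1+g_1/\rho+(1+1/\rho)(D_1-N_1)$, while $\tau_1$
and $\beta_0$ contain only $C_A$ and $n_f$. The $C_F$ part of $k_1$ is therefore
$(D_1-N_1)^{[1]}$. The familiar 2-loop vacuum polarization,
\[
\Pi\propto\Big(\frac{4}{3\ep}+\frac{20}{9}+\dots\Big)\Big(\frac{\mu^2}{Q^2}\Big)^{\ep}
+aC_F\Big(\frac2\ep+\frac{55}{3}-16\zeta_3+\dots\Big)\Big(\frac{\mu^2}{Q^2}\Big)^{2\ep},
\]
gives $D_1^{[1]}=(\frac{45}{2}-24\zeta_3)C_F$.

For $N_1$ we use the standard one-loop matrix elements in $d$ dimensions
\cite{AEM}. Let $\bar y=1-y$, $\bar z=1-z$ and
\[
[f]=\frac{e^{\gamma_E\ep}}{\Gamma(1-\ep)}\int_0^1\!dz\,dy\;z
\Big(\frac{z}{\bar zy\bar y}\Big)^{\ep}f,\qquad
r_\ep=\frac{e^{\gamma_E\ep}\,\Gamma(1+\ep)\Gamma^2(1-\ep)}{\Gamma(1-2\ep)} .
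\]
The unsubtracted quark and gluon moments of $F_2-\kappa F_L$ are sums of Euler
beta functions:
\begin{align*}
&2C_F\Big[(1-\ep)\Big(\frac{\bar z}{\bar y}+\frac{\bar y}{\bar z}\Big)
+\frac{2zy}{\bar z\bar y}+2\ep+(5-2\ep)zy\Big]
-2C_Fr_\ep\frac{2-\ep+2\ep^2}{\ep^2(1-2\ep)}\\
&\hspace{5cm}=r_\ep C_F\Big(\frac{8}{3\ep}+\frac52\ep+\dots\Big),\\
&\frac{n_f}{1-\ep}\Big[(1-\ep)\Big(\frac{y}{\bar y}+\frac{\bar y}{y}\Big)
-\frac{2z\bar z}{y\bar y}-2\ep+\frac{2(5-2\ep)}{1-\ep}z\bar z\Big]\\
&\hspace{5cm}=-r_\ep n_f\Big(\frac{2}{3\ep}+\frac23+\frac5{12}\ep+\dots\Big).
\end{align*}
The poles cancel in $C_q+\rho C_g$, and $r_\ep=1+O(\ep^2)$. Hence
$N_1^{[1]}=\frac56C_F$ and
\begin{equation}\label{k1F}
k_1\big|_{C_F}=\big(\tfrac{65}{3}-24\zeta_3\big)C_F .
\end{equation}

Now set $\ep=0$. In our notation, the results of Refs.~\cite{LNRV,GKL} read
\begin{align*}
h_1={}&\tfrac{47}{9}C_A-\tfrac{14}{9}C_F-\tfrac{13}{9}n_f,\qquad
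g_1=\tfrac{35}{18}C_A+\tfrac{37}{9}C_F,\\
h_2={}&(16\zeta_3-\tfrac{70}{81})C_F^2-(\tfrac{1066}{81}+24\zeta_3)C_FC_A
+(\tfrac{2615}{81}+8\zeta_3)C_A^2\\
&+(16\zeta_3-\tfrac{3547}{324})C_Fn_f-(\tfrac{11}{12}+16\zeta_3)C_An_f
-\tfrac{71}{54}n_f^2,\\
g_2={}&(\tfrac{2155}{162}-16\zeta_3)C_F^2+(52\zeta_3-\tfrac{139}{6})C_FC_A
+(\tfrac{3589}{108}-36\zeta_3)C_A^2\\
&+\tfrac{173}{162}C_Fn_f-\tfrac{529}{81}C_An_f,\\
C_q={}&1+a^2C_F\big\{(16\zeta_3-\tfrac{133}{81})C_F
+(\tfrac{1183}{54}-24\zeta_3)C_A-\tfrac{328}{81}n_f\big\}+\dots,\\
\rho\,C_g={}&-\tfrac83C_Fa+a^2C_F\big\{(16\zeta_3-\tfrac{1850}{81})C_F
-(\tfrac{404}{81}+8\zeta_3)C_A\big\}+\dots,\\
D={}&1+3C_Fa+a^2C_F\big\{-\tfrac32C_F+(\tfrac{123}{2}-44\zeta_3)C_A
+(8\zeta_3-11)n_f\big\}+\dots
\end{align*}
They lead to
\begin{align*}
\tilde\tau_1={}&\tfrac{59}{18}C_A-\tfrac1{36}n_f,\\
\tilde\tau_2={}&(\tfrac{715}{9}-88\zeta_3)C_FC_A+(16\zeta_3-\tfrac{1391}{72})C_Fn_f
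+(44\zeta_3-\tfrac{593}{81})C_A^2\\
&+(\tfrac{1762}{81}-19\zeta_3)C_An_f+(2\zeta_3-\tfrac{1301}{324})n_f^2 .
\end{align*}
The direct 3-loop calculation of $\Pi_T$, Eq.~(4.1) of Ref.~\cite{ZC}, gives
\begin{align*}
\tau_1&=-\tfrac{20}{9}C_A+\tfrac{35}{36}n_f,\\
\tau_2&=-\tfrac{15}{8}C_Fn_f-(\tfrac{67}{81}+44\zeta_3)C_A^2
+(\tfrac{10663}{648}-3\zeta_3)C_An_f+(2\zeta_3-\tfrac{473}{162})n_f^2 .
\end{align*}
Subtracting, we find $\tilde\tau_1-\tau_1=\frac32\beta_0$ and
$\tilde\tau_2-\tau_2=\frac32\beta_1+\beta_0k_1$, with
\begin{equation}\label{k1}
k_1=\big(\tfrac{65}{3}-24\zeta_3\big)C_F+\big(24\zeta_3-\tfrac{173}{27}\big)C_A
+\tfrac{355}{216}n_f .
\end{equation}
This agrees with Eqs.~(\ref{k}), (\ref{k0}) and (\ref{k1F}).

The $C_F^2$, $C_FC_A$ and $C_Fn_f$ components of this comparison contain no
fitted number. A shift $\delta$ of $D_2$ would shift $\tilde\tau_2$ by
$(1+1/\rho)\delta$, so these components test all three colour structures of
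$D_2$. Eq.~(\ref{CBK}) tests only two. The last two terms of Eq.~(\ref{k1}) were
solved for from the three remaining components, which leaves one more check.

At order $a^3$, quartic Casimir invariants occur only in $h_3$ and $g_3$.
Eq.~(\ref{k}) requires them to cancel in $h_3-g_3$. This explains the spin-2
case of a relation between the 4-loop anomalous dimensions observed in
Ref.~\cite{quartic}.

\paragraph{A second test of the 6-loop result.}
In the quenched limit $g$, $h$, $C_q$ and $\rho C_g$ stay finite while
$\rho\to\infty$. The gauge field becomes free, so $\tau\to1$ and $\beta\to0$.
Eq.~(\ref{main}) reduces to $D=N/h$, that is
\begin{equation}\label{second}
\lim_{\rm qu}\frac{4C_F}{n_f}\Big\{\frac{\gamma_g}{\gamma_q}
\Big(C_{2,q}-\frac14C_{L,q}\Big)+C_{2,g}-\frac14C_{L,g}\Big\}
=D^{NS}\big|_{\rm qu}=\frac{1}{C_{Bjp}|_{\rm qu}} .
\end{equation}
Eq.~(\ref{Dqu}) predicts the left-hand side through order $a^5$, and the inputs
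listed above confirm it through order $a^2$. This test involves neither
$\gamma_5$ nor the axial anomaly. Its price is that order $a^n$ needs the
anomalous dimensions at $n+1$ loops.

\paragraph{The 5-loop singlet Adler function.}
Since $N_1^{NS}=g_1-\frac83C_F$, the order $a^4$ of Eq.~(\ref{ratio}) is
\begin{equation}\label{si}
D_4^{SI}=u_4+v_4+\tfrac{17}{3}C_FD_3^{SI}-(g_1-h_1)\,v_3
-\beta_0\big(u_3+v_3-D_3^{SI}\big)^{[1]} .
\end{equation}
All three colour structures of this 5-loop quantity are thus fixed by 4-loop
and lower-order calculations.

Conversely, we can insert the known $D_4^{SI}$. Let $\doteq$ denote equality at
$\beta_0=0$. Ref.~\cite{BCKR} gives
\[
D_4^{SI}\doteq\frac{d^{abc}d^{abc}}{d_R}\Big\{(160\zeta_5-64\zeta_3-52)C_F
+\big(\tfrac{205}{6}-52\zeta_3-40\zeta_5\big)C_A\Big\}.
\]
Also $g_1-h_1\doteq\frac{17}{3}C_F+\frac{14}{3}C_A$, and
$v_3=\sigma\,d^{abc}d^{abc}/d_R$ with $\sigma=-0.9642748$. For the 4-loop
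coefficient functions we predict
\begin{align}
u_4+v_4&\doteq\frac{d^{abc}d^{abc}}{d_R}\Big\{
\big(160\zeta_5-\tfrac{56}{3}\zeta_3-\tfrac{655}{9}+\tfrac{17}{3}\sigma\big)C_F
\nonumber\\
&\hspace{2.6cm}
+\big(\tfrac{205}{6}-52\zeta_3-40\zeta_5+\tfrac{14}{3}\sigma\big)C_A\Big\}
\nonumber\\
&=\frac{d^{abc}d^{abc}}{d_R}\,\big(65.228\,C_F-74.317\,C_A\big).\label{sipred}
\end{align}

\paragraph{The 4-loop correlator of energy-momentum tensors.}
The relation also reaches one order beyond Ref.~\cite{ZC}. Take $SU(3)$ and
$n_f=33/2$, where $\beta_0=0$ and $\rho=32/99$. The first five rows below follow
from Refs.~\cite{LNRV,GKL,fourloop}, and the last two from the definitions.
\[
\begin{array}{c|rrr}
 & a & a^2 & a^3\\ \hline
h & -10.240741 & -931.36435 & 7650.600\\
g & 11.314815 & -243.34889 & -4719.425\\
C_q & 0 & -85.58148 & -1083.250\\
\rho\,C_g & -3.555556 & -64.82816 & 1790.363\\
D & 4 & 1.33333 & -1782.333\\ \hline
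N & 7.759259 & -357.34701 & -1005.245\\
\tilde\tau & 9.375 & -189.5625 & -12014.22
\end{array}
\]
Here $\beta_1=-107$ and $\beta_2=-37117/24$, and Eq.~(\ref{k1}) gives
$k_1=84.8670$. By Eq.~(\ref{k}),
\begin{equation}\label{tau3}
\tau_3\big|_{n_f=33/2}=\tilde\tau_3-\tfrac32\beta_2-\beta_1k_1=-613.6 .
\end{equation}

This is the number needed for the next term of the central charge at the
Banks--Zaks fixed point \cite{BZ}. With $\Delta=33/2-n_f$, the zero of the
4-loop $\beta$-function \cite{beta4} lies at
\[
a_*=\tfrac{2}{321}\Delta+1.76487\cdot10^{-4}\Delta^2+9.0035\cdot10^{-5}\Delta^3+\dots
\]
In the normalization where a real scalar has $c=1/120$, the central charge is
$c=\frac{3}{20}n_f+\frac45\tau(a_*)$. Therefore
\begin{equation}\label{c}
c=\frac{131}{40}-\frac{221}{2140}\,\Delta-4.425\cdot10^{-3}\Delta^2
-2.229\cdot10^{-4}\Delta^3+O(\Delta^4).
\end{equation}
The terms through $\Delta^2$ follow from Ref.~\cite{ZC}. The $\Delta^3$ term is
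new.

\section{Conclusion}

The 6-loop quenched result of Ref.~\cite{Li} can be checked in two independent
ways. One is the $C_F^5\alpha_s^5$ term of the Bjorken sum rule,
Eq.~(\ref{bjp}). The other is the identity (\ref{second}) for unpolarized
scattering.

The second test is a special case of Eq.~(\ref{main}), which holds to all orders
and, unlike the generalized Crewther relation, leaves no colour structure of the
Adler function unconstrained. Its full use requires lower orders to higher powers
of $\ep$. These terms arise as by-products of multiloop calculations, but we
have evaluated only the first of them. For this reason the numerical predictions
(\ref{sipred}) and (\ref{tau3}) are stated at $\beta_0=0$. The non-abelian
$\alpha_s^5$ coefficients of the Adler function and of the Bjorken sum rule
remain to be calculated.

\end{document}
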